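\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm{E}}
\def\d{\mathrm{d}}
\def\law{\rightarrow_{\rm law}}

\begin{document}

\title{A short proof of the limit theorem for the two-sample test of long memory parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavancier, Philippe and Surgailis (2010) proposed two statistics of rescaled variance (V/S) type for comparing the memory parameters of two series, and found their limits under the null hypothesis and under the alternatives. We give a short self-contained proof of this result. An exact identity expresses both statistics through one function of two studentized bridges, in which the comparison of the parameters is carried by a single deterministic factor. Every limit is read off from this identity and one elementary convergence in $L^2[0,1)$. The proof also covers negative memory parameters. As a complement, we show that for strictly stationary series the assumed consistency of the Bartlett estimator follows from the remaining assumptions.
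\end{abstract}

\section{Introduction}

The memory of a stationary time series shows in the growth of its partial sums: with memory parameter $d$, a sum of $n$ centered observations has order $n^{d+1/2}$. Many tests therefore compare the size of the partial sums with an estimate of the long-run variance. See Lo~(1991), Kwiatkowski et al.~(1992) and, for the V/S statistic, Giraitis et al.~(2003, 2006).

Lavancier, Philippe and Surgailis~(2010), hereafter LPS, used this idea to test whether two series have the same memory, $d_1=d_2$. Their statistic $T_n$ is built from the ratio of the two V/S statistics. A second statistic $\tilde T_n$, meant for dependent samples, is computed after regressing the first series on the second. The main result of LPS (Propositions 2.6 and 2.7, in the numbering of the arXiv version) gives the limits of $T_n$ and $\tilde T_n$ for all $d_1,d_2\in[0,1/2)$. For $T_n$, their proof refers to Lemmas 7.1 and 7.2 of Giraitis et al.~(2006). For $\tilde T_n$, it derives a separate limit for the partial sums of the residuals in each of the cases $d_1=d_2$, $d_1>d_2$ and $d_1<d_2$, and in each case passes again from partial sums to their empirical variance.

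The present paper proves the same result with no limit theorem for residuals and without the lemmas just mentioned. If the two series are studentized first and the regression is carried out afterwards, the ratios behind $T_n$ and $\tilde T_n$ both take exactly the form
\[
\frac{Q(\lambda_nY_1-r_nY_2)}{(1-r_n^2)\,Q(Y_2)},\qquad \lambda_n=(n/q)^{d_1-d_2}.
\]
Here $Q$ is a fixed quadratic form on $L^2[0,1)$, $Y_1,Y_2$ are the studentized bridges of the original data, $q$ is the bandwidth, and $r_n$ is either zero or the estimated long-run correlation. The limit of $(Y_1,Y_2)$ is found once, by the same argument for all $d_1,d_2$. The three cases are then just $\lambda_n=1$, $\lambda_n\to\infty$ and $\lambda_n\to0$. Beyond the definition of fractional Brownian motion, only textbook facts on weak convergence are used.

Several ingredients are classical. That finite-dimensional convergence and moment conditions give convergence in $L^p$ goes back to Grinblat~(1976) and Cremers and Kadelka~(1986); see also Oliveira~(1990). We prove the case we need directly, by the usual approximation scheme (Billingsley~(1999, Theorem 3.2)). Lavancier et al.~(2013) study related ratios as functionals of partial sums, assuming convergence in $D[0,1]$, which is not assumed here. The decorrelation of the limiting processes is from LPS (Remark 2.5), and our midpoint argument for positivity also appears in Ben Hariz~(2026).

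Section~\ref{tests} states the assumptions, the theorem and the two facts from which it follows. Section~\ref{strict}, which is not needed for the theorem, removes one of the assumptions for strictly stationary series. Section~\ref{concl} concludes. All proofs are in the Appendix.

\smallskip

\noindent{\bf Notation.} We write $\rightarrow_p$, $\law$ and $\rightarrow_{\rm fdd}$ for convergence in probability, in law and of finite-dimensional distributions. Also, $[x]$ is the integer part of $x$, $x_+=\max(x,0)$, and $\|\cdot\|$ is the norm of $L^2=L^2[0,1)$. Constants $C$ may change from line to line.

\section{The tests and their limit behavior}\label{tests}

\subsection{Assumptions and main result}

Let $(X_1(t),X_2(t))$, $t\in\Z$, be jointly covariance stationary with means $\mu_1,\mu_2$, and observed at $t=1,\dots,n$. Put $\bar X_i=n^{-1}\sum_{t=1}^nX_i(t)$ and $x_i(t)=X_i(t)-\bar X_i$. The Bartlett estimators with bandwidth $q$ and the empirical variances of the partial sums are
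\begin{align}
S_{ij}&=\frac1n\sum_{s,t=1}^n\Big(1-\frac{|s-t|}{q+1}\Big)_+x_i(s)x_j(t),\label{S}\\
V_i&=\frac1{n^2}\sum_{k=1}^n\Big(\sum_{t=1}^kx_i(t)\Big)^2-\frac1{n^3}\Big(\sum_{k=1}^n\sum_{t=1}^kx_i(t)\Big)^2.\label{V}
\end{align}
Let $\tilde S_{11}$ and $\tilde V_1$ be the same quantities computed from the residuals $\tilde X_1(t)=X_1(t)-(S_{12}/S_{22})X_2(t)$. Define
\[
R_n=\frac{V_1/S_{11}}{V_2/S_{22}},\qquad
\tilde R_n=\frac{\tilde V_1/\tilde S_{11}}{V_2/S_{22}},\qquad
T_n=R_n+\frac1{R_n},\qquad \tilde T_n=\tilde R_n+\frac1{\tilde R_n},
\]
with $1/0=\infty$ in the last two formulas. The ratios $R_n,\tilde R_n$ may be given any value when one of their denominators vanishes; the proof shows that the probability of this tends to zero.

Throughout, $d_1,d_2\in(-1/2,1/2)$ and $H_i=d_i+1/2\in(0,1)$. Unless stated otherwise, limits are taken as $n,q,n/q\to\infty$.

\begin{definition}\label{bifbm}{\rm
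Let $W_1,W_2$ be jointly Gaussian standard white noises on $\R$ with $\E W_1(\d x)W_2(\d x)=\rho_W\,\d x$. The (nonanticipative) {\it bivariate fractional Brownian motion} with parameters $d_1,d_2$ is the continuous version of
\[
B_i(\tau)=\int_\R f_i(\tau,x)\,W_i(\d x),\qquad \tau\ge0,\quad i=1,2,
\]
where $f_i(\tau,x)=c(d_i)\big((\tau-x)_+^{d_i}-(-x)_+^{d_i}\big)$ if $d_i\ne0$, and $f_i(\tau,x)={\bf 1}_{(0,\tau]}(x)$ if $d_i=0$. The constant $c(d_i)$ makes $\E B_i^2(1)=1$.}
\end{definition}

Each $B_i$ is a fractional Brownian motion, with covariance
\[
K_i(\sigma,\tau)=\tfrac12\big(\sigma^{2H_i}+\tau^{2H_i}-|\tau-\sigma|^{2H_i}\big).
\]

\medskip

\noindent\underline{\sc Assumption A$(d_1,d_2)$}\ \ For $i,j=1,2$ there are finite constants $c_{ij}$ such that
\begin{gather}
n^{-H_i-H_j}\,{\rm cov}\Big(\sum_{t=1}^nX_i(t),\sum_{t=1}^nX_j(t)\Big)\to c_{ij},\label{A1}\\
q^{-d_i-d_j}S_{ij}\rightarrow_p c_{ij}.\label{A2}
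\end{gather}

\noindent\underline{\sc Assumption B$(d_1,d_2)$}\ \ The constants in (\ref{A1}) satisfy $c_{11},c_{22}>0$, and for $\tau\in[0,1]$
\begin{equation}\label{B}
\Big(n^{-H_i}\sum_{t=1}^{[n\tau]}(X_i(t)-\mu_i)\Big)_{i=1,2}\rightarrow_{\rm fdd}\big(\sqrt{c_{ii}}\,B_i(\tau)\big)_{i=1,2},
\end{equation}
where $(B_1,B_2)$ is as in Definition~\ref{bifbm}, with $\rho:=\E B_1(1)B_2(1)=c_{12}/\sqrt{c_{11}c_{22}}$.

\begin{remark}{\rm
These conditions are implied by those of LPS. In place of (\ref{A2}), LPS assume that $\sum_{k,l=1}^q\hat\gamma_{ij}(k-l)\big/\sum_{k,l=1}^q\gamma_{ij}(k-l)\rightarrow_p1$, where $\hat\gamma_{ij}$ and $\gamma_{ij}$ are the sample and true covariance functions. With $q+1$ in place of $q$, the numerator is $(q+1)S_{ij}$, and by (\ref{A1}) the denominator is $(c_{ij}+o(1))(q+1)^{1+d_i+d_j}$. This gives (\ref{A2}).}
\end{remark}

For $f\in L^2$ put
\[
Q(f)=\int_0^1f^2(\tau)\,\d\tau-\Big(\int_0^1f(\tau)\,\d\tau\Big)^2.
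\]
Then $Q$ is continuous on $L^2$, and $Q(af)=a^2Q(f)\ge0$ for $a\in\R$. Let $B_i^0(\tau)=B_i(\tau)-\tau B_i(1)$ and $U_i=Q(B_i^0)$. For $d_i\in[0,1/2)$, parts (i)--(ii) below are Proposition 2.6 of LPS and parts (iii)--(v) are their Proposition 2.7.

\begin{theorem}\label{main}
Let Assumptions A$(d_1,d_2)$ and B$(d_1,d_2)$ hold. For any $\rho\in[-1,1]$:

\smallskip
\noindent(i) if $d_1=d_2$, then $T_n\law U_1/U_2+U_2/U_1$;

\smallskip
\noindent(ii) if $d_1\ne d_2$, then $T_n\rightarrow_p\infty$.

\smallskip
\noindent For any $\rho\in(-1,1)$:

\smallskip
\noindent(iii) if $d_1=d_2$, then $\tilde T_n\law\hat U_1/U_2+U_2/\hat U_1$, where $\hat U_1$ is an independent copy of $U_2$;

\smallskip
\noindent(iv) if $d_1>d_2$, then $\tilde T_n\rightarrow_p\infty$;

\smallskip
\noindent(v) if $d_1<d_2$, then $\tilde T_n\rightarrow_p\rho^2/(1-\rho^2)+(1-\rho^2)/\rho^2$, which is $\infty$ when $\rho=0$.
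\end{theorem}

\subsection{Reduction to one formula}

Introduce the bridges of the two samples and their studentized versions,
\[
Z_{in}(\tau)=n^{-H_i}\sum_{t=1}^{[n\tau]}x_i(t),\qquad
Y_i(\tau)=\frac{Z_{in}(\tau)}{\sqrt{q^{-2d_i}S_{ii}}},\qquad 0\le\tau<1.
\]
Put $\hat\rho=S_{12}/\sqrt{S_{11}S_{22}}$ and $\lambda_n=(n/q)^{d_1-d_2}$. The first fact is purely algebraic.

\begin{proposition}\label{identity}
Suppose that $S_{11}$, $S_{22}$ and $Q(Y_2)$ are positive. For $|r|<1$ let
\begin{equation}\label{Phi}
\Phi_n(r)=\frac{Q(\lambda_nY_1-rY_2)}{(1-r^2)\,Q(Y_2)}.
\end{equation}
Then $R_n=\Phi_n(0)$ and, if $|\hat\rho|<1$, $\tilde R_n=\Phi_n(\hat\rho)$.
\end{proposition}

The second fact involves neither the bandwidth nor the residuals.

\begin{proposition}\label{bridge}
Under (\ref{A1}) and (\ref{B}), $(Z_{1n},Z_{2n})\law(\sqrt{c_{11}}B_1^0,\sqrt{c_{22}}B_2^0)$ in $L^2\times L^2$ as $n\to\infty$.
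\end{proposition}

\section{Application to strictly stationary processes}\label{strict}

Condition (\ref{A2}) is usually checked model by model, as in Abadir et al.~(2009), or kept as a hypothesis, as in Giraitis et al.~(2006) and Ben Hariz~(2026). Under strict stationarity it can be dropped.

\begin{proposition}\label{hac}
Let $(X_1,X_2)$ be strictly stationary with finite variances, and let (\ref{A1}) and Assumption B$(d_1,d_2)$ hold. Then
\[
\E\big|q^{-d_i-d_j}S_{ij}-c_{ij}\big|\to0,\qquad i,j=1,2.
\]
In particular, (\ref{A2}) and the conclusions of Theorem~\ref{main} hold.
\end{proposition}

The proof combines the familiar representation of $S_{ij}$ by sums over moving windows (cf.\ LPS, Remark 2.8) with a blocking argument of the kind used for ergodic theorems.

\begin{remark}{\rm
Proposition 3.1 of LPS concerns bivariate moving averages of i.i.d.\ noise. There, (\ref{A1}) and the invariance principle are referred to earlier work, and we do not reprove them. The proof given by LPS is devoted to (\ref{A2}). It splits a quadratic form in the noise into its mean, diagonal and off-diagonal parts, and treats short and long memory separately. Since these processes are strictly stationary, Proposition~\ref{hac} replaces that computation.}
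\end{remark}

\section{Concluding remarks}\label{concl}

The five limits in Theorem~\ref{main} come from the single expression (\ref{Phi}). It also explains the constant in (v): when $\lambda_n\to0$, the first series drops out of the numerator and $Q(Y_2)$ cancels. LPS asked about memory parameters outside $[0,1/2)$. Negative values need no extra work, because the proof uses only $0<H_i<1$. Nonstationary series and the choice of bandwidth are not treated here.

\section{Appendix. Proofs}

Adding constants to the series does not change the statistics, so we take $\mu_1=\mu_2=0$. By (\ref{A1}) and covariance stationarity,
\begin{equation}\label{var}
\E\Big(\sum_{t=k+1}^{k+h}X_i(t)\Big)^2\le Ch^{2H_i},\qquad k\in\Z,\ h\ge0.
\end{equation}

\subsection{Proof of the main result}

\noindent{\bf Proof of Proposition \ref{identity}.}
The partial sums of $x_i$ vanish at $k=0$ and at $k=n$, so (\ref{V}) says that $V_i=Q(n^{d_i}Z_{in})$. By definition, $n^{d_i}Z_{in}=\sqrt{S_{ii}}\,(n/q)^{d_i}Y_i$. Hence
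\[
V_i/S_{ii}=(n/q)^{2d_i}Q(Y_i),
\]
which gives $R_n=\Phi_n(0)$. Centered partial sums are linear in the data, and (\ref{S}) is bilinear and symmetric. Therefore
\begin{align*}
\tilde V_1&=Q\Big(n^{d_1}Z_{1n}-\frac{S_{12}}{S_{22}}\,n^{d_2}Z_{2n}\Big)=S_{11}(n/q)^{2d_2}\,Q(\lambda_nY_1-\hat\rho Y_2),\\
\tilde S_{11}&=S_{11}-S_{12}^2/S_{22}=S_{11}(1-\hat\rho^2).
\end{align*}
Dividing $\tilde V_1/\tilde S_{11}$ by $V_2/S_{22}$ gives $\tilde R_n=\Phi_n(\hat\rho)$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Proposition \ref{bridge}.}
Let $0\le\sigma\le\tau<1$ and $h=[n\tau]-[n\sigma]$. Then $n^{H_i}(Z_{in}(\tau)-Z_{in}(\sigma))$ is a sum of $h$ consecutive $X_i(t)$, minus $(h/n)\sum_{t=1}^nX_i(t)$. By (\ref{var}) and $0<H_i<1$,
\[
\E\big(Z_{in}(\tau)-Z_{in}(\sigma)\big)^2\le C\big((h/n)^{2H_i}+(h/n)^2\big)\le C(\tau-\sigma+1/n)^{2H_i}.
\]
For $m\ge1$ put $\Pi_mf(\tau)=f([m\tau]/m)$. Taking $\sigma=[m\tau]/m$ and integrating over $\tau$ gives
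\[
\E\|Z_{in}-\Pi_mZ_{in}\|^2\le C(1/m+1/n)^{2H_i}.
\]
Write $Z_n=(Z_{1n},Z_{2n})$, and let $Z$ be the claimed limit. It suffices to show that $\E F(Z_n)\to\E F(Z)$ for every bounded Lipschitz function $F$ on $L^2\times L^2$. Now $F(\Pi_mZ_n)$ is a bounded continuous function of the finitely many values $Z_n(l/m)$, $0\le l<m$. By (\ref{B}), these converge jointly in law to the values $Z(l/m)$. So $\E F(\Pi_mZ_n)\to\E F(\Pi_mZ)$, and
\[
\limsup_{n\to\infty}|\E F(Z_n)-\E F(Z)|\le C\big(m^{-H_1}+m^{-H_2}\big)+|\E F(\Pi_mZ)-\E F(Z)|.
\]
The right-hand side tends to zero as $m\to\infty$, by continuity of the paths of $Z$ and bounded convergence. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
First, $U_i>0$ a.s. Indeed, $U_i=0$ forces the continuous path $B_i^0$ to be constant, and so equal to $B^0_i(0)=0$. But $B_i^0(1/2)$ is Gaussian with variance $2^{-2H_i}-1/4>0$.

For $T_n$ take $r_n=r=0$. For $\tilde T_n$ take $r_n=\hat\rho$ and $r=\rho$. In both cases $|r|<1$. By (\ref{A2}), Proposition~\ref{bridge} and Slutsky's lemma,
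\[
(Y_1,Y_2,r_n)\law(B_1^0,B_2^0,r)\qquad\mbox{in }L^2\times L^2\times\R.
\]
Thus, with probability tending to one, $S_{11}$, $S_{22}$ and $Q(Y_2)$ are positive and $|r_n|<1$. On this event Proposition~\ref{identity} shows that the statistic equals $\Phi_n(r_n)+1/\Phi_n(r_n)$. The continuous mapping theorem, applied to (\ref{Phi}), gives
\begin{align*}
\Phi_n(r_n)&\law\frac{Q(B_1^0-rB_2^0)}{(1-r^2)U_2}&&\mbox{if }d_1=d_2\quad(\lambda_n=1),\\
\Phi_n(r_n)&\rightarrow_p\frac{r^2}{1-r^2}&&\mbox{if }d_1<d_2\quad(\lambda_n\to0),\\
\lambda_n^{-2}\,\Phi_n(r_n)&\law\frac{U_1}{(1-r^2)U_2}&&\mbox{if }d_1>d_2\quad(\lambda_n\to\infty).
\end{align*}
The last limit is a.s.\ positive, so in that case $\Phi_n(r_n)\rightarrow_p\infty$. The map $x\mapsto x+1/x$ is continuous from $[0,\infty]$ to $[2,\infty]$. Hence $r=0$ gives (i) and (ii), while $r=\rho$ gives (iv) and (v).

For (iii), the first limit is $Q(\hat B^0)/U_2$, where $\hat B^0$ is the bridge of $\hat B=(B_1-\rho B_2)/\sqrt{1-\rho^2}$. Since $d_1=d_2$, we have $f_1=f_2$. Therefore $\rho=\rho_W$ and $\E B_1(\sigma)B_2(\tau)=\rho K_2(\sigma,\tau)$. It follows that $\hat B$ has covariance $K_2$ and is uncorrelated with $B_2$. The two processes are jointly Gaussian, so $\hat B$ is an independent copy of $B_2$. Taking $\hat U_1=Q(\hat B^0)$ proves (iii). \hfill$\Box$

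\subsection{Consistency of the Bartlett estimator}

\noindent{\bf Proof of Proposition \ref{hac}.}
Let $p=q+1\le n$, and for $k\in\Z$ put
\[
G_i(k)=p^{-H_i}\sum_{k<t\le k+p}X_i(t),\qquad
\hat G_i(k)=p^{-H_i}\sum_{k<t\le k+p,\ 1\le t\le n}x_i(t).
\]
Two integers $s,t$ lie together in exactly $(p-|s-t|)_+$ of the windows $(k,k+p]$. Hence
\begin{equation}\label{win}
p^{-d_i-d_j}S_{ij}=\frac1n\sum_{k=1-p}^{n-1}\hat G_i(k)\hat G_j(k).
\end{equation}
By (\ref{var}), $\E(p^{1-H_i}\bar X_i)^2\le C(p/n)^{2-2H_i}\to0$. So all $G_i(k)$ and $\hat G_i(k)$ have second moments bounded by $C$, and $\E(\hat G_i(k)-G_i(k))^2\to0$ uniformly in $0\le k\le n-p$.

Fix $m\ge1$, and let $N$ be the largest multiple of $mp$ not exceeding $n-p$. Then $N/n\to1$, and at most $(m+2)p=o(n)$ indices in (\ref{win}) lie outside $\{0,\dots,N-1\}$. By the Cauchy--Schwarz inequality,
\[
\E\Big|p^{-d_i-d_j}S_{ij}-\frac1N\sum_{k=0}^{N-1}G_i(k)G_j(k)\Big|\to0.
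\]
Split $\{0,\dots,N-1\}$ into $N/m$ progressions $\{k,k+p,\dots,k+(m-1)p\}$. By strict stationarity, the average of $G_iG_j$ over each of them has the law of $M_p=m^{-1}\sum_{l=0}^{m-1}G_i(lp)G_j(lp)$. The triangle inequality gives
\begin{equation}\label{block}
\limsup\E\big|p^{-d_i-d_j}S_{ij}-c_{ij}\big|\le\limsup_{p\to\infty}\E|M_p-c_{ij}|.
\end{equation}

Let $\Delta_i(l)=B_i(l+1)-B_i(l)$. Apply (\ref{B}) with sample size $mp$, and note that $(m^{H_i}B_i(\cdot/m))_{i=1,2}$ has the law of $(B_1,B_2)$ by Definition~\ref{bifbm}. We find that $G_i(lp)\law\sqrt{c_{ii}}\,\Delta_i(l)$, jointly in $i=1,2$ and $0\le l<m$. By (\ref{A1}), the second moments converge to those of the limits as well.

Nonnegative variables that converge in law, and whose means converge to the finite mean of the limit, are uniformly integrable (Billingsley~(1999, Theorem 3.6)). This applies to the $G_i(lp)^2$. Since $2|G_iG_j|\le G_i^2+G_j^2$, the $M_p$ are uniformly integrable too. So the right-hand side of (\ref{block}) equals
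\begin{equation}\label{gauss}
\sqrt{c_{ii}c_{jj}}\ \E\Big|\frac1m\sum_{l=0}^{m-1}\Delta_i(l)\Delta_j(l)-\E\Delta_i(0)\Delta_j(0)\Big|.
\end{equation}

Finally, $\Delta_i(l)=\int f_i(1,x-l)\,W_i(\d x)$ is a jointly stationary Gaussian sequence. Its covariances $\kappa_{ij}(l)=\E\Delta_i(0)\Delta_j(l)$ tend to zero as $l\to\infty$, because the translates of a function in $L^2(\R)$ tend weakly to zero. By the Gaussian fourth moment formula,
\[
{\rm cov}\big(\Delta_i(0)\Delta_j(0),\Delta_i(l)\Delta_j(l)\big)=\kappa_{ii}(l)\kappa_{jj}(l)+\kappa_{ij}(l)\kappa_{ji}(l)\to0.
\]
Thus the variance of the average in (\ref{gauss}) tends to zero as $m\to\infty$. The left-hand side of (\ref{block}) does not depend on $m$, so it is zero. Since $p/q\to1$, the proposition follows. \hfill$\Box$

\section*{References}

\begin{description}
\itemsep -.04cm

\item Abadir, K., Distaso, W., Giraitis, L., 2009. Two estimators of the long-run variance: beyond short memory. Journal of Econometrics 150, 56--70.

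\item Ben Hariz, S., 2026. A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

\item Billingsley, P., 1999. Convergence of Probability Measures, 2nd ed. Wiley, New York.

\item Cremers, H., Kadelka, D., 1986. On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L^E_p$. Stochastic Processes and their Applications 21, 305--317.

\item Giraitis, L., Kokoszka, P., Leipus, R., Teyssi\`ere, G., 2003. Rescaled variance and related tests for long memory in volatility and levels. Journal of Econometrics 112, 265--294.

\item Giraitis, L., Leipus, R., Philippe, A., 2006. A test for stationarity versus trends and unit roots for a wide class of dependent errors. Econometric Theory 22, 989--1029.

\item Grinblat, L.Sh., 1976. A limit theorem for measurable random processes and its applications. Proceedings of the American Mathematical Society 61, 371--376.

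\item Kwiatkowski, D., Phillips, P.C.B., Schmidt, P., Shin, Y., 1992. Testing the null hypothesis of stationarity against the alternative of a unit root. Journal of Econometrics 54, 159--178.

\item Lavancier, F., Leipus, R., Philippe, A., Surgailis, D., 2013. Detection of nonconstant long memory parameter. Econometric Theory 29, 1009--1056. arXiv:1110.5138.

\item Lavancier, F., Philippe, A., Surgailis, D., 2010. A two-sample test for comparison of long memory parameters. Journal of Multivariate Analysis 101, 2118--2136. arXiv:0907.1787.

\item Lo, A.W., 1991. Long-term memory in stock market prices. Econometrica 59, 1279--1313.

\item Oliveira, P.E., 1990. Invariance principles in $L^2[0,1]$. Commentationes Mathematicae Universitatis Carolinae 31, 357--366.

\end{description}

\end{document}
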